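\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal L}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\N}{\mathbb{N}}

\title{A Direct Count of the Gaps at Two Points\\ in Kummer Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(x)\in\fq[x]$ be separable of degree $r$. For $m\equiv1\pmod r$,
Bartoli, Quoos, and Zini found the number of Weierstrass gaps at two totally
ramified rational places of the Kummer extension $y^m=f(x)$. We give a short
proof of their theorem which starts from the definition of a gap. The gaps in
each residue class modulo $m$ form a triangle, and we add up the triangles.
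The argument applies to every $m$ coprime to $r$.
\end{abstract}

{\bf Keywords:} Weierstrass semigroups, gaps at two points, Kummer extensions.

{\bf MSC:} 11G20, 14H55.

\section{Introduction}

Goppa's construction \cite{Goppa} attaches a linear code to a pair of divisors
on a curve over a finite field, and comes with a lower bound for the minimum
distance. Weierstrass gaps can sharpen this bound. This was shown by Garcia,
Kim, and Lax \cite{GKL} for one point, by Matthews \cite{Matthews} and Homma
and Kim \cite{HK} for two points, and by Carvalho and Torres \cite{CT} for
many points. At one rational place the number of gaps equals the genus $g$. At
two rational places $P,Q$, the size of the gap set $G(P,Q)$ depends on the
pair.

The usual way to find this size is a formula of Homma \cite{Homma}: one adds
all the gaps at $P$ and at $Q$, and subtracts the number of inversions of a
certain bijection between the two gap sequences. Matthews \cite{Matthews}
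carried this out for the Hermitian curve. Bartoli, Quoos, and Zini
\cite[Theorem 3.2]{BQZ} did so for totally ramified places of $y^m=f(x)$, with
$f$ separable of degree $r$ and $m\equiv1\pmod r$. They take the gap sequences
and one bijection from Castellanos, Masuda, and Quoos \cite{CMQ} and determine
a second bijection. The inversions of each are then counted in five cases,
which lead to nested sums with up to five indices.

The number of inversions is also the number of pure gaps, and later work
concentrates on these. Yang and Hu \cite{YH} counted them on quotients of the
Hermitian curve, and obtained the number of gaps from Homma's formula.
Castellanos, Mendoza, and Tizziotti \cite{CMT} derived the pure gaps and their
number from the bijection, with an application to Kummer extensions. For more
general Kummer extensions, see Zhang and Zhao \cite{ZZ1,ZZ2}.

Here we prove both formulas of Bartoli, Quoos, and Zini by counting the gaps
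themselves, see Theorem \ref{main}. We need neither the one-point gap
sequences, nor the bijections, nor Homma's formula, nor pure gaps. The only
facts taken for granted are the basic properties of the curve recalled at the
start of Section \ref{Sec:Prelim}. The count is valid for all coprime $m$ and
$r$, see Proposition \ref{count}. When one of the places is the pole of $x$,
the answer is $g^2$ plus a sum of $m-1$ triangular numbers, an expression
which we have not found in the literature.

Two ingredients come from earlier work. First, Lemma \ref{criterion} is a form
of the description of the semigroup by Hu and Yang \cite[Section IV]{HY}, and
\cite[Propositions 4.1 and 4.2]{BQZ} are its analogues for pure gaps. We prove
it in full, splitting a function along the powers of $y$ as in Maharaj
\cite{Maharaj} and treating the two places separately as in Kim \cite{Kim}.
Second, residue classes modulo $m$ were used to organize pure gaps in
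\cite{YH,CMT,ZZ1}. What we add is the direct count of all the gaps in a class,
and a pairing of the classes which makes the sum collapse.

Section \ref{Sec:Prelim} contains the notation and the test for membership in
the semigroup. In Section \ref{Sec:Two} we count the gaps and give two
illustrations.

\section{Preliminary results}\label{Sec:Prelim}

Let $F$ be a function field over $\fq$, and let $\N=\{0,1,2,\dots\}$. We write
$v_P$ for the valuation at a place $P$, and $(z)$ and $(z)_\infty$ for the
divisor and the pole divisor of $z\ne0$. For a divisor $D$, put
$\cL(D)=\{z\mid (z)\ge -D\}\cup\{0\}$. The \emph{Weierstrass semigroup} at two
distinct rational places $P,Q$ is
$$
H(P,Q)=\{(a,b)\in\N^2\mid (z)_\infty=aP+bQ \text{ for some } z\in F^*\},
$$
and the \emph{gaps} are the elements of $G(P,Q)=\N^2\setminus H(P,Q)$.

From now on $F=\fq(x,y)$ with $y^m=f(x)$, where $m\ge2$ is coprime to $q$, and
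$f\in\fq[x]$ is separable of degree $r$ coprime to $m$. The extension
$F/\fq(x)$ has degree $m$. It is totally ramified over the zeros of $f$ and the
pole of $x$, and unramified elsewhere, and $g=(m-1)(r-1)/2$; see
\cite[Proposition 6.3.1]{Sti}. Let $P_\infty$ be the pole of $x$ in $F$, and
let $P_1,\dots,P_s$ be other distinct totally ramified rational places; only
$s=1,2$ will be needed. Each $P_\nu$ lies over a root $\alpha_\nu\in\fq$ of
$f$, and
$$
(x-\alpha_\nu)=mP_\nu-mP_\infty,\qquad v_{P_\nu}(y)=1,\qquad
(y)_\infty=rP_\infty .
$$
The affine curve $y^m=f(x)$ is nonsingular, since a singular point would have
$y=0$ and $f(x)=f'(x)=0$. Hence the functions with no pole outside $P_\infty$
form its coordinate ring $\fq[x,y]=\bigoplus_{t=0}^{m-1}\fq[x]\,y^t$.

Let $(P,Q)$ be $(P_\infty,P_1)$ or $(P_1,P_2)$, and let $(a,b)\in\N^2$. As
$v_P(y)$ and $v_Q(y)$ are coprime to $m$, there are unique
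$j,l\in\{0,\dots,m-1\}$ with
$$
v_P(y^j)\equiv-a,\qquad v_Q(y^l)\equiv-b \pmod m .
$$
We call $(j,l)$ the \emph{class} of $(a,b)$. The classes are thus labels for
the $m^2$ residue classes of $\N^2$ modulo $m$. Write the divisor $D=aP+bQ$ as
$a_\infty P_\infty+\sum_\nu a_\nu P_\nu$, and for $0\le t<m$ put
\begin{equation}\label{dt}
d_t=d_t(a,b)=\left\lfloor\frac{a_\infty-rt}{m}\right\rfloor
+\sum_{\nu=1}^s\left\lfloor\frac{a_\nu+t}{m}\right\rfloor .
\end{equation}

\begin{lemma}\label{criterion}
A pair $(a,b)\in\N^2$ of class $(j,l)$ lies in $H(P,Q)$ if and only if
$d_j\ge0$ and $d_l\ge0$.
\end{lemma}

\begin{proof}
Put $w_t=y^t\prod_\nu(x-\alpha_\nu)^{-\lfloor(a_\nu+t)/m\rfloor}$, and let
$\overline n\in\{0,\dots,m-1\}$ denote the remainder of $n$ modulo $m$. The
function $w_t$ has no pole outside $P_\infty,P_1,\dots,P_s$, and
\begin{equation}\label{val}
a_\nu+v_{P_\nu}(w_t)=\overline{a_\nu+t},\qquad
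a_\infty+v_{P_\infty}(w_t)=md_t+\overline{a_\infty-rt}.
\end{equation}

Suppose that $(z)_\infty=D$. Multiplying $z$ by a power of
$\pi=\prod_\nu(x-\alpha_\nu)$ puts it in $\fq[x,y]$, so
$z=\sum_{t=0}^{m-1}\varphi_tw_t$ with $\varphi_t\in\fq[x,1/\pi]$. At each of
$P_\infty,P_1,\dots,P_s$, the nonzero summands have valuations which are
distinct modulo $m$, so the least of them is the valuation of $z$. Hence every
summand lies in $\cL(D)$. Let $\varphi_t\ne0$. Its valuations at these places
are multiples of $m$, so \eqref{val} shows first that $\varphi_t$ is a
polynomial, and then that $\deg\varphi_t\le d_t$. Now if $a>0$, then
$v_P(z)=-a$ forces $\varphi_j\ne0$, whence $d_j\ge0$. If $a=0$, then $j=0$,
and $d_0\ge0$ by \eqref{dt}. In the same way $d_l\ge0$.

Conversely, suppose that $d_j,d_l\ge0$. Let $z_P=x^{d_j}w_j$ if $P=P_\infty$
and $z_P=w_j$ otherwise, and let $z_Q=w_l$. By \eqref{val}, both lie in
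$\cL(D)$, with $v_P(z_P)=-a$ and $v_Q(z_Q)=-b$. If $v_Q(z_P)=-b$ or
$v_P(z_Q)=-a$, then one of them has pole divisor $D$. Otherwise $z_P+z_Q$
does.
\end{proof}

\section{The number of gaps at two points}\label{Sec:Two}

Throughout this section we write
$$
c_h=\left\lfloor\frac{rh}{m}\right\rfloor\quad(0\le h<m),\qquad
T(n)=\frac{n(n+1)}2 .
$$
For $n\ge-1$, there are exactly $T(n)$ pairs $(i,k)\in\N^2$ with $i+k<n$. For
$0<h<m$ the number $rh/m$ is not an integer, so $\lceil rh/m\rceil=c_h+1$ and
$c_h+c_{m-h}=r-1$. In particular, $\sum_h c_h=g$.

\begin{proposition}\label{count}
For all coprime $m$ and $r$ as in Section {\rm\ref{Sec:Prelim}},
\begin{align}
|G(P_\infty,P_1)|&=g^2+\sum_{h=1}^{m-1}T(c_h),\label{inf}\\
|G(P_1,P_2)|&=\sum_{h=1}^{m-1}\big(c_h^2+T(c_h)\big)
+2\sum_{0<e<h<m}T\big(\max\{c_e,c_h-1\}\big).\label{fin}
\end{align}
\end{proposition}

\begin{proof}
The class $(j,l)$ consists of the pairs $(a+mi,b+mk)$ with $(i,k)\in\N^2$,
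where $(a,b)$ is its member with $0\le a,b<m$. By \eqref{dt},
$$
d_t(a+mi,b+mk)=d_t(a,b)+i+k .
$$
Lemma \ref{criterion} therefore says that the gaps in this class form the
triangle
$$
i+k<n,\qquad\text{where } n=\max\{-d_j(a,b),-d_l(a,b)\}.
$$

To find $n$, let $[S]$ be $1$ if the statement $S$ holds and $0$ if not. We
have $b=\overline{-l}$, and so $\lfloor(b+t)/m\rfloor=[0<l\le t]$. Also,
$a=\overline{-j}$ if $P=P_1$, and $a=rj-mc_j$ if $P=P_\infty$. Substituting in
\eqref{dt} gives
$$
-d_j=c_j-[0<l\le j],\qquad
-d_l=\begin{cases}
c_j+\lceil r(l-j)/m\rceil-[l>0]&\text{if }P=P_\infty,\\
c_l-[0<j\le l]&\text{if }P=P_1.
\end{cases}
$$
Thus the class $(0,0)$ has no gaps. For the other classes, the pair
$(-d_j,-d_l)$ is listed below, where $0<h<m$ and, in the last two rows,
$0<e<h$. The larger entry of each pair is $n$, and it is at least $-1$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
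\hline
(j,l)&\text{at }P_\infty,P_1&\text{at }P_1,P_2\\ \hline
(h,0)&(c_h,\ 0)&(c_h,\ 0)\\
(0,h)&(0,\ c_h)&(0,\ c_h)\\
(h,h)&(c_h-1,\ c_h-1)&(c_h-1,\ c_h-1)\\ \hline
(h,e)&(c_h-1,\ c_h-1-c_{h-e})&(c_h-1,\ c_e)\\
(e,h)&(c_e,\ c_e+c_{h-e})&(c_e,\ c_h-1)\\ \hline
\end{array}
$$
In both columns the first three rows give $2T(c_h)+T(c_h-1)=c_h^2+T(c_h)$
gaps. At $P_1,P_2$, adding the last two rows yields \eqref{fin}.

At $P_\infty,P_1$, the triangles of the last two rows fit together into a
rectangle. Indeed, $c_e+c_{h-e}$ equals $c_h-1$ or $c_h$, and in either case
$$
T(c_h-1)+T(c_e+c_{h-e})=c_h(c_e+c_{h-e}).
$$
The sum of this over $0<e<h$ is $2c_h\sum_{e<h}c_e$. Hence
$$
|G(P_\infty,P_1)|=\sum_h c_h^2+2\sum_{e<h}c_ec_h+\sum_hT(c_h)
=\Big(\sum_hc_h\Big)^2+\sum_hT(c_h),
$$
which is \eqref{inf}.
\end{proof}

The case $m\equiv1\pmod r$ is the theorem of Bartoli, Quoos, and Zini.

\begin{theorem}[{\cite[Theorem 3.2]{BQZ}}]\label{main}
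Let $F=\fq(x,y)$ with $y^m=f(x)$, where $f\in\fq[x]$ is separable of degree
$r$, and $m=ur+1\ge2$ is coprime to $q$, with $u$ an integer. Let $P_\infty$
be the pole of $x$, and let $P_1,P_2\ne P_\infty$ be distinct rational places,
totally ramified over $\fq(x)$. Then
\begin{align*}
|G(P_1,P_2)|&=\frac{ur(r-1)(3ur^2-5ur+4r+4u-2)}{12},\\
|G(P_\infty,P_1)|&=\frac{ur(r-1)(3ur^2-3ur+2r+2)}{12}.
\end{align*}
\end{theorem}

\begin{proof}
If $h=ku+t$ with $0\le k<r$ and $1\le t\le u$, then $rh=km+(rt-k)$ with
$0<rt-k<m$, so $c_h=k$. Thus the nondecreasing sequence $c_1,\dots,c_{m-1}$
takes each of the values $0,\dots,r-1$ exactly $u$ times. By \eqref{inf},
$$
|G(P_\infty,P_1)|=u^2\binom r2^2+u\binom{r+1}3
=\frac{ur(r-1)}{12}\big(3ur(r-1)+2(r+1)\big).
$$
Among the pairs $0<e<h<m$ with $c_h=k$, there are $ku^2$ with $c_e<k$ and
$\binom u2$ with $c_e=k$. By \eqref{fin},
\begin{align*}
|G(P_1,P_2)|
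&=\sum_{k=0}^{r-1}\Big(uk^2+uT(k)+u^2k^2(k-1)+u(u-1)T(k)\Big)\\
&=\sum_{k=0}^{r-1}\Big(u^2k^3-u^2\binom k2+uk^2\Big)\\
&=\frac{ur(r-1)}{12}\big(3ur(r-1)-2u(r-2)+2(2r-1)\big),
\end{align*}
where the last step uses $\sum k^3=\binom r2^2$, $\sum\binom k2=\binom r3$,
and $\sum k^2=r(r-1)(2r-1)/6$. These are the stated values.
\end{proof}

\begin{remark}
Suppose instead that $r+1=mN$ for an integer $N$. This covers the Hermitian
curve and its quotients $y^m=x^q+x$ over $\mathbb F_{q^2}$, whose gaps were
counted in {\rm\cite{Matthews,YH}}. Here $c_h=Nh-1$ for $0<h<m$, so in the
last two rows of the table $n=c_h-1$ in both columns. The two counts therefore
agree, and by \eqref{inf} their common value is
$$
g^2+\sum_{h=1}^{m-1}\binom{Nh}{2}=g^2+\frac{Nm(m-1)(2Nm-N-3)}{12}.
$$
\end{remark}

\begin{example}
Let $m=5$ and $r=3$, so that neither $r\mid m-1$ nor $m\mid r+1$. Then $g=4$
and $(c_1,\dots,c_4)=(0,1,1,2)$. Proposition {\rm\ref{count}} gives
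$|G(P_\infty,P_1)|=16+5=21$ and $|G(P_1,P_2)|=11+8=19$.
\end{example}

\end{document}
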